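\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{applemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}

\title{Path 2-Groupoids and Exotic Smooth Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much of a closed smooth manifold is recorded by its path 2-groupoid. In every dimension $n\ge2$ other than four, two such manifolds have isomorphic path 2-groupoids if and only if they are homeomorphic. In particular, the 2-categories of locally trivializable 2-functors and of descent data are topological invariants. The smooth structure is carried by the diffeology: in all dimensions $n\ge2$, two closed manifolds are diffeomorphic if and only if their groups of thin loops are smoothly isomorphic.
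\end{abstract}

\tableofcontents

\section{Introduction}

Schreiber and Waldorf describe connections on gerbes as 2-functors $\PP_2(M)\to T$ on the path 2-groupoid of a smooth manifold \cite{SW2,SW3,SW4}. Their theory has two layers. The first is algebraic. For a structure 2-groupoid $i:\mathrm{Gr}\to T$ it gives an equivalence
\begin{equation}\label{eq:SW}
\mathfrak{Des}^2(i)_M\cong \mathrm{Funct}_i(\PP_2(M),T)
\end{equation}
between descent data and locally trivializable 2-functors \cite{SW3}. The second layer uses the diffeology of $\PP_2(M)$ to single out the smooth descent data. Both layers are built from smooth paths and smooth homotopies, so either could depend on the smooth structure. We ask what each of them knows about $M$. For loops the question goes back to Caetano and Picken \cite{CP2}, who studied groups of thin homotopy classes as invariants of manifolds.

Throughout, $M$ and $N$ are closed connected smooth manifolds of dimension at least two. We write $\PP_1(M)$ for the path groupoid and $\pi_1^1(M)$ for its vertex group, the thin fundamental group.

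The difficulty is that homeomorphisms do not act on smooth paths: by Boman's theorem \cite{Bom}, a map that sends smooth curves to smooth curves is smooth. Reparametrization leaves a little room. Le Roux and Wolff \cite{LW} and Booth \cite{Boo} found non-differentiable homeomorphisms of surfaces that preserve embedded smooth curves. To pass between exotic smooth structures we need singular sets of positive dimension. We also have to transport surfaces, and the three-dimensional homotopies between them.

In Section \ref{sec:flat} we introduce \emph{conical} homeomorphisms, which are smooth away from a set $S$ with scale-invariant bounds. They act on the smooth maps that are \emph{flat along $S$}. We show that a set of codimension three can be made \emph{sparse}, that is, so rough that no polynomial image of a 3-ball follows it closely.

In Section \ref{sec:flattening} we prove the main technical result (Theorem \ref{th:flat}): every smooth map can be deformed, through reparametrizations, into one that is flat along a given sparse set. The proof uses polynomial approximation as in Yomdin's work \cite{Yom}, and holomorphic charts as in that of Binyamini and Novikov \cite{BN}.

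In Section \ref{sec:conical} we approximate homeomorphisms by conical ones with sparse singular sets. Codimension three is available because $\mathrm{Top}/\mathrm{O}$ is 2-connected. We start from Sullivan's theorem \cite{Sul} and use the colouring method of Tukia and V\"ais\"al\"a \cite{TV}. Finiteness of homotopy groups gives uniform bounds, an idea also found in \cite{Att,MW}.

In Section \ref{sec:recon} we go in the other direction and recover a manifold from its thin loops. The argument follows the ideas of Higman \cite{Hig} and of Eda \cite{Eda}, who recovers wild one-dimensional spaces from their fundamental groups.

In Section \ref{sec:main} we combine these results. If $\dim M\neq4$, then (Theorem \ref{th:top})
\begin{equation*}
\PP_2(M)\cong\PP_2(N)\iff \pi_1^1(M)\cong\pi_1^1(N)\iff M\text{ is homeomorphic to }N.
\end{equation*}
In all dimensions (Theorem \ref{th:smooth}),
\begin{equation*}
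\pi_1^1(M)\cong\pi_1^1(N)\text{ as diffeological groups}\iff M\text{ is diffeomorphic to }N.
\end{equation*}
So outside dimension four the algebraic layer sees exactly the topology, and both sides of \eqref{eq:SW} are topological invariants. The diffeology supplies exactly the smooth structure. For example, the fifteen diffeomorphism types of homotopy 7-spheres share one path 2-groupoid, and put fifteen non-isomorphic diffeologies on one group. One case remains open: we do not know whether homeomorphic 4-manifolds have isomorphic path 2-groupoids.

An appendix proves the $C^\infty$ version of a $C^1$ contraction theorem of Tlas \cite{Tla}; see \cite{Men} for background. It is used only in Section \ref{sec:recon}.

\section{Flat Maps and Sparse Sets}\label{sec:flat}

\subsection{Conical Homeomorphisms}

We embed $M$ and $N$ in $\R^D$ and write $\partial^k$ for the derivative of order $k$. A \emph{cube} is a smooth map $[0,1]^m\to M$ with sitting instants, meaning that near each face it is independent of the normal coordinate. We recall from \cite{SW2}:
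\begin{enumerate}
\item[(i)] A path is a 1-cube. A bigon is a 2-cube $\sigma(s,t)$ that is constant on the faces $t=0,1$.
\item[(ii)] A thin homotopy of paths is a bigon of rank at most one.
\item[(iii)] A thin homotopy of bigons is a 3-cube $\sigma(r,s,t)$ of rank at most two, constant on the faces $t=0,1$, and of rank at most one on the faces $s=0,1$.
\end{enumerate}
The 1-morphisms and 2-morphisms of $\PP_2(M)$ are the thin homotopy classes. They are composed by concatenation, after inserting a thin homotopy where two boundaries agree only as classes. We fix a smooth non-decreasing $\beta:[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$. Precomposition with $\beta$ supplies sitting instants where they are missing.

We often use the following interpolation inequality. Suppose $u$ has oscillation at most $\delta\le1$ on a ball of radius $1/\Theta$, and $|\partial^qu|\le\Theta^q$ there. Taylor's formula on balls of radius $\delta^{1/q}/\Theta$ gives
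\begin{equation}\label{eq:LK}
|\partial^ku|\le C_q\,\Theta^k\delta^{1-k/q}\qquad(1\le k<q).
\end{equation}

\begin{definition}
Let $S\subset\R^D$ be compact and non-empty. A smooth map $\sigma$ is \emph{$S$-flat} if for all $k\ge1$ and $0<\epsilon<1$ there is a constant $C$ with $|\partial^k\sigma|\le C\dist(\sigma,S)^{1-\epsilon}$.

A bi-Lipschitz homeomorphism $F:(M,S)\to(N,S')$ is \emph{conical} if it restricts to a diffeomorphism $M\setminus S\to N\setminus S'$ with $|\partial^kF(x)|\le C_k\dist(x,S)^{1-k}$ for all $k\ge1$, and if $F^{-1}$ satisfies the corresponding bounds.
\end{definition}

Flatness is preserved by concatenation and by precomposition with smooth maps of compact domains. Conical homeomorphisms are closed under composition.

\begin{lemma}\label{lem:act}
If $F$ is conical, then $\sigma\mapsto F\circ\sigma$ is a bijection from $S$-flat cubes to $S'$-flat cubes. It preserves the rank at every point, also along faces.
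\end{lemma}

\begin{proof}
Put $\delta=\dist(\sigma,S)$. Where $\delta>0$, the chain rule bounds $\partial^k(F\circ\sigma)$ by a sum of terms $C\delta^{1-l}\delta^{l(1-\epsilon)}$ with $l\le k$. This is the flatness estimate. At a point $s_0$ with $\delta(s_0)=0$ all derivatives of $\sigma$ vanish. Hence $\delta(s)$ and $|F\sigma(s)-F\sigma(s_0)|$ are $O(|s-s_0|^q)$ for every $q$. By induction on the order, all derivatives of $F\circ\sigma$ exist, are continuous, and vanish at $s_0$. The same applies to $F^{-1}$.
\end{proof}

\subsection{Sparse Sets}

\begin{definition}
A compact set $S\subset\R^D$ is \emph{$m$-sparse} if for all $d$ and $A$ there is a constant $C$ with the following property. For every polynomial map $T:\R^m\to\R^D$ of degree at most $d$ with coefficients bounded by $A$, and every $\delta\in(0,1]$, the set
$\{T(s): |s|\le1,\ \dist(T(s),S)\le\delta\}$
can be covered by $C\delta^{-1/d}$ balls of radius $\delta$.
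\end{definition}

A 3-sparse set is also 1-sparse and 2-sparse. We produce sparse sets by a random perturbation. The moment estimate below is of the type known as local nondeterminism; uniform intersection bounds for random sets are studied in \cite{SS}.

\begin{proposition}\label{prop:rough}
Let $n=\dim M\ge5$ and let $K\subset M$ be compact and non-empty. Suppose that, for $\delta\le\varrho$, the part of $K$ in any ball of radius $\varrho$ can be covered by $C(\varrho/\delta)^{n-3}$ balls of radius $\delta$. Then there are conical homeomorphisms $g:(M,K)\to(M,g(K))$, arbitrarily close to the identity, such that $g(K)$ is 3-sparse.
\end{proposition}

\begin{proof}
Let $\phi$ be a bump function on $\R^D$ that equals $1$ on the unit ball and is supported in the ball of radius $2$. For $j\ge1$ choose a maximal $2^{-j}$-separated set $\{x_{ja}\}\subset K$. Let $\omega_{ja}$ be independent random vectors, uniformly distributed in the unit ball. With $\pi$ the nearest point projection to $M$ and $c>0$ small, put
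\[
g(x)=\pi\Big(x+c\sum_{j,a}j^{-2}2^{-j}\phi\big(2^j(x-x_{ja})\big)\,\omega_{ja}\Big).
\]
The map $g-\id$ has Lipschitz constant $O(c)$, so $g$ is a bi-Lipschitz homeomorphism. Only indices with $2^{1-j}\ge\dist(x,K)$ contribute at $x$. Together with the inverse function theorem this shows that $g$ is conical. If $|x-x_{ja}|\le2^{-j}$, then for every $z$, conditionally on all variables other than $\omega_{ja}$,
\begin{equation}\label{eq:ball}
\mathbb P\big(|g(x)-z|\le5\delta\big)\le C(\delta j^22^j)^n.
\end{equation}

Fix $d$, $A$, a polynomial map $T$ on $\R^3$, and $\delta=2^{-J}$. Let $Z$ be the image of the unit ball under $T$. It is semialgebraic of dimension at most three and of bounded complexity. By Vitushkin's bound \cite[Chapter 5]{YC}, its part in a ball of radius $\varrho\ge\delta$ is covered by $C(\varrho/\delta)^3$ balls of radius $\delta$. Choose maximal $\delta$-separated sets $K_\delta\subset K$ and $Z_\delta\subset Z$. Let $X$ be the number of pairs $(x,z)\in K_\delta\times Z_\delta$ with $|g(x)-z|\le5\delta$. We claim that
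\begin{equation}\label{eq:moment}
\mathbb E X^p\le C_pJ^{(2n+1)p}.
\end{equation}

Expand $X^p$ as a sum over $p$-tuples of pairs, and fix the first $i-1$ pairs. Let $\varrho$ be the distance from $x_i$ to the nearest earlier point, with $\varrho=1$ for $i=1$. For $i>1$ the event is empty unless $z_i$ lies within $C(\varrho+\delta)$ of the corresponding earlier $z$. So if $\varrho=0$ there are boundedly many choices for $(x_i,z_i)$. For $\varrho\ge\delta$ in a given dyadic range there are at most $C(\varrho/\delta)^{n-3}(\varrho/\delta)^3$ choices. Pick $j$ with $2^{-j}<\varrho/3$ and $2^{-j}$ comparable to $\varrho$, and pick $x_{ja}$ within $2^{-j}$ of $x_i$. The variable $\omega_{ja}$ does not affect $g(x_1),\dots,g(x_{i-1})$. By \eqref{eq:ball} the $i$-th condition therefore contributes a factor $C(\delta J^2/\varrho)^n$. Each of the $O(J)$ dyadic ranges thus contributes $CJ^{2n}$, which proves \eqref{eq:moment}.

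Every admissible $T$ is within $\delta$, on the unit ball, of one of $\delta^{-C}$ fixed polynomial maps, where $C$ depends on $d$ and $A$. Take $p$ large. By Markov's inequality and the Borel--Cantelli lemma, almost surely $X\le\delta^{-1/d}$ for all these maps and all large $J$. A point $T(s)$ within $\delta$ of $g(K)$ lies within $2\delta$ of some $z$ occurring in a counted pair. Hence $g(K)$ is almost surely 3-sparse.
\end{proof}

\section{Flattening of Paths and Bigons}\label{sec:flattening}

In this section we show that flat cubes along a sparse set suffice to represent the path 2-groupoid.

\subsection{A Parametrization Adapted to Polynomials}

\begin{lemma}\label{lem:harnack}
Let $g$ be holomorphic on a ball of radius $\varrho$ about $s_0\in\C^m$, with $|g|\le e^\Omega$ and $\Omega\ge1$. Suppose $g$ is identically zero or has no zero. For $0<\kappa\le1$ we then have $|g-g(s_0)|\le\kappa(|g(s_0)|+e^{-\Omega})$ on the ball of radius $\kappa\varrho/(100\Omega)$.
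\end{lemma}

\begin{proof}
By the Schwarz lemma it suffices to treat $\kappa=1$. If $g$ has no zero, then $G=\Omega-\log g$ has non-negative real part. Hence $|G-G(s_0)|\le\frac{3}{100\Omega}\operatorname{Re}G(s_0)$ on the smaller ball. If $\operatorname{Re}G(s_0)\le10\Omega$, this gives $|g-g(s_0)|\le|g(s_0)|$. Otherwise it gives $|g|\le e^{-8\Omega}$.
\end{proof}

It is essential in the next statement that the exponent does not depend on the degree.

\begin{proposition}\label{prop:poly}
For each $m$ there is an exponent $E_m$, and for all $m,d,R$ there is a constant $C$, with the following property. Let $\Omega\ge2$. Let $\mathcal F$ be a set of at most $\Omega$ polynomials on $\R^m$ of degree at most $d$, with integer coefficients of modulus at most $e^\Omega$. Then there is a map $\rho:\R^m\to\R^m$, not necessarily continuous, that has a \emph{chart} at every real point $s_0$ with $|s_0|\le R$. This is a holomorphic map $\tilde\rho$ on the complex ball of radius $1/(C\Omega^{E_m})$ about $s_0$, real on real points, such that
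\begin{enumerate}
\item[(a)] $|\tilde\rho-s_0|\le1/\Omega$;
\item[(b)] $|\tilde\rho-\rho|\le e^{-\Omega}$ on real points;
\item[(c)] for each $P\in\mathcal F$, the function $P\circ\tilde\rho$ is identically zero or has no zero.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Write $s=(x,t)$ with $t\in\R$, and discard the constant polynomials.

\emph{Preparation.} Let $q=\lceil d\Omega\rceil$. The product of the top-degree parts of all $P$ is non-zero at some $(v,1)$ with $v\in\{0,1/q,\dots,1\}^{m-1}$. Apply the shear $(x,t)\mapsto(x+tv,t)$ and multiply by $q^d$. This costs only constant factors in $\Omega$, $R$ and the radius. We may thus assume that the leading coefficient in $t$ of each $P$ is a non-zero integer. Fix an integer $G\in[100\Omega,101\Omega]$ and add to $\mathcal F$ the polynomials $Gt-j$ with $|j|\le(R+2)G$.

\emph{The base.} Let $P^\sharp$ be the monic polynomial in $t$ whose roots are the midpoints of all ordered pairs of roots of $P$. For real $x$, the roots of $P$ and their real parts are roots of $P^\sharp$. For a monic polynomial with roots $w_a$, the number of distinct roots is the largest $j$ such that
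\[
\Delta_j=\sum_{|I|=j}\ \prod_{a<b,\ a,b\in I}(w_a-w_b)^2
\]
is non-zero. Consider the $\Delta_j$ of all products $P^\sharp Q^\sharp$. After clearing denominators they form a set of at most $C\Omega^2$ integer polynomials in $x$, of bounded degree, with coefficients at most $e^{C\Omega}$. The induction hypothesis, with $\Omega'$ a large multiple of $\Omega^2$, gives a map $\rho'$.

Let $\tilde\rho'$ be a chart at $x_0$. Along it, the number of distinct roots of each $P^\sharp Q^\sharp$ is constant. So the roots of all $P^\sharp$ are given by finitely many holomorphic \emph{root functions} on the ball, no two of which agree anywhere. Each of them is a root of a given $P$ either everywhere or nowhere, and is bounded by $e^{C\Omega}$. Put $L=4\Omega$ and shrink the ball by a factor $C\Omega$. By Lemma \ref{lem:harnack}, every difference $g$ of two root functions then satisfies
\begin{equation}\label{eq:diff}
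|g-g(x_0)|\le\tfrac1{100}\big(|g(x_0)|+e^{-2L}\big).
\end{equation}

\emph{The fibre.} Let $J=[j/G,(j+1)/G]$ be one of the grid intervals. For real $x$, take the real parts of the roots of all $P$, with multiplicity. Replace each by the nearest point of $J$ and sort them. This gives continuous functions $a_0\le\dots\le a_\nu$ with $\nu\le C\Omega$, where $a_0$ and $a_\nu$ are the endpoints of $J$. Cut $J$ into $\nu$ equal intervals, and let $\tau\in[-L,L]$ be the affine coordinate on the $l$-th. With $\lambda(\tau)=1/(1+e^{-\tau})$ we put
\[
\rho(x,t)=\big(\rho'(x),\,a+(b-a)\lambda(\tau)\big),\qquad a=a_{l-1}(\rho'(x)),\quad b=a_l(\rho'(x)).
\]
On the real points of the ball, $a_l\circ\tilde\rho'$ is continuous and takes values of root functions. Hence it is the restriction of a single root function $\tilde a_l$. Roots depend H\"older continuously on coefficients, so $|\tilde a_l-a_l\circ\rho'|\le e^{C\Omega-\Omega'/d}\le e^{-3\Omega}$.

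\emph{The charts.} Let $t_0$ have coordinate $\tau_0$ in the $l$-th interval, and write $\tilde a=\tilde a_{l-1}$, $\tilde b=\tilde a_l$. Restrict $t$ to the disc $|\tau-\tau_0|\le1/100$, whose radius is at least $1/(C\Omega^3)$. Put $\tilde\rho=(\tilde\rho',\tilde t)$, where
\[
\tilde t=\begin{cases}
\tilde a&\text{if }\tau_0\le1-L,\\
\tilde b&\text{if }\tau_0\ge L-1,\\
\tilde a&\text{if }|\tau_0|<L-1\text{ and }(\tilde b-\tilde a)(x_0)\le e^{-L},\\
\tilde a+(\tilde b-\tilde a)\lambda(\tau)&\text{otherwise.}
\end{cases}
\]
Property (a) follows from \eqref{eq:diff}, because the endpoints of $J$ are root functions. Property (b) follows from \eqref{eq:diff} and from the fact that $\lambda(\tau)$ is within $e^{-3\Omega}$ of $0$ or $1$ for $|\tau|\ge L-2$. In the first three cases $\tilde t$ is a root function, so (c) holds.

In the last case let $w$ be a root function that is a root of $P$. By construction $\operatorname{Re}w(x_0)$ does not lie strictly between $\tilde a(x_0)$ and $\tilde b(x_0)$. Suppose $\operatorname{Re}w(x_0)\le\tilde a(x_0)$; the other case is symmetric, since $1-\lambda(\tau)=\lambda(-\tau)$. Write $\tilde t-w=u+v$ with $u=\tilde a-w$ and $v=(\tilde b-\tilde a)\lambda(\tau)$. At the centre we have $\operatorname{Re}u_0\ge0$ and $v_0\ge e^{-2L}$, so $|u_0+v_0|\ge\max(|u_0|,v_0)$. By \eqref{eq:diff} and $|\lambda'/\lambda|\le1$,
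\[
|u-u_0|\le(|u_0|+v_0)/100,\qquad|v-v_0|\le v_0/10.
\]
Hence $\tilde t-w$ has no zero, which proves (c). We may take $E_m=2E_{m-1}+3$.
\end{proof}

\subsection{Slowing Down at One Scale}

Fix an $m$-sparse set $S$. We call $\sigma:\R^m\to\R^D$ \emph{$(\Lambda,r)$-slow at $s_0$} if
\[
|\sigma(s)-\sigma(s_0)|\le\tfrac1{10}\max\big(\dist(\sigma(s_0),S),r\big)\qquad\text{for }|s-s_0|\le1/\Lambda.
\]
We write $[\sigma]_q$ for the largest of $1$ and the numbers $\sup|\partial^k\sigma|^{1/k}$, $1\le k\le q$.

\begin{lemma}\label{lem:step}
There is an exponent $E\ge1$ depending only on $m$, and for given $R$ and $A$ there are constants $C(d)\ge1$, with the following property. Let $|\sigma|\le A$, $[\sigma]_d\le\Theta$ and $0<r\le1/2$. Put $\Lambda=C(d)(\Theta r^{-1/d})^E$. Then there is a smooth map $\rho:\R^m\to\R^m$ such that
\begin{enumerate}
\item[(i)] $|\rho-\id|\le1/\Theta$;
\item[(ii)] $[\rho]_q\le C_q\Lambda$ for all $q$, where $C_q$ depends only on $q$ and $m$;
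\item[(iii)] $\sigma\circ\rho$ is $(\Lambda,r)$-slow at all points of the ball of radius $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=c\,r^{1/d}/\Theta$ with $c$ small, and choose an $h$-net in the ball of radius $R+2$. On the ball of radius $3h$ about a net point, $\sigma$ is within $r/1000$ of its Taylor polynomial $T$ of degree $d-1$. Rescaled to the unit ball, $T$ has bounded coefficients. For each dyadic $\delta\ge r$, up to a fixed bound, sparseness lets us cover the points of $T(B_{3h})$ within $2\delta$ of $S$ by $Cr^{-1/d}$ balls of radius $\delta$.

For each centre $y$ of such a ball, approximate each coordinate of $T-y$ by a polynomial $P/q$, with error at most $r/(1000D)$ on the ball of radius $R+3$. Here $P$ has integer coefficients and $q\le C/r$ is a positive integer. Proposition \ref{prop:poly} applies to all these $P$, with radius $R+2$ and $\Omega=C(\Theta r^{-1/d})^{m+2}$. We take $C$ so large that $1/\Omega\ll h$ and $\Theta e^{-\Omega}\ll r$.

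Glue the charts $\tilde\rho_\alpha$ by a partition of unity at the scale of their radius, supported in the half balls:
\[
\rho=\id+\sum_\alpha\phi_\alpha\cdot(\tilde\rho_\alpha-\id),\qquad\sum_\alpha\phi_\alpha=1\text{ on the ball of radius }R+1.
\]
Property (a) and Cauchy's estimates give (i) and (ii). By (b), the new map $\rho$ is within $2e^{-\Omega}$ of the chart at any $s_0$ with $|s_0|\le R$.

Let $\tilde\rho$ be this chart, and let $T$ belong to a net point within $h$ of $s_0$. On real points, $|\sigma\rho-T\tilde\rho|\le r/500$. Put $\delta_0=\max(\dist(\sigma\rho(s_0),S),r)$ and choose a dyadic $\delta\in[\delta_0,2\delta_0)$. Then $T\tilde\rho(s_0)$ lies within $\delta$ of one of the centres $y$. Apply Lemma \ref{lem:harnack}, with $\kappa=1/(200D)$, to the $D$ functions $P\circ\tilde\rho$ that belong to $T-y$. It shows that $\sigma\rho$ moves by at most $\delta_0/10$ on a ball of radius $1/(C\Omega^{E_m+1})$. This is (iii), with $E=(m+2)(E_m+1)$.
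\end{proof}

\subsection{The Flattening Homotopy}

\begin{theorem}\label{th:flat}
Let $S$ be $m$-sparse and $\epsilon_0>0$. Let $\sigma:\R^m\to\R^D$ be smooth and equal, outside a compact set, to a point at distance more than $2$ from $S$. Then there is a smooth map $H:[0,1]\times\R^m\to\R^D$ with $H(0,\cdot)=\sigma$ such that:
\begin{enumerate}
\item[(i)] On $[0,1)\times\R^m$ we have $H=\sigma\circ\Phi$, with $\Phi$ smooth and $|\Phi(\lambda,s)-s|\le\epsilon_0$.
\item[(ii)] $H(1,\cdot)$ is $S$-flat.
\item[(iii)] If $\sigma$ is $S$-flat on the $\epsilon_0$-neighbourhood of a set $U$, then $H$ is $S$-flat on $[0,1]\times U$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\sigma$ be constant outside the ball of radius $R$, and put $r_j=2^{-(E+2)^j}$. We construct maps $\sigma_j$ that are $(\Lambda_j,r_j)$-slow everywhere, and we write $\delta_j=\dist(\sigma_j,S)$. We start with $\sigma_0=\sigma$ and a large $\Lambda_0\ge1/\epsilon_0$. A sequence $d_j\to\infty$ will be fixed below.

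\emph{The inductive step.} Apply Lemma \ref{lem:step} to $\sigma_j$, with $d=d_j$, $r=r_{j+1}$ and $\Theta=\max(4\Lambda_j,[\sigma_j]_{d_j})$. This gives $\rho_j$ and $\Lambda_{j+1}\ge4\Lambda_j$. Choose a cutoff function $\chi_j$ that equals $1$ on $\{\delta_j\le2r_j\}$, is supported in the $1/\Lambda_j$-neighbourhood of this set, and has $[\chi_j]_q\le C_q\Lambda_j$. By slowness, $\delta_j\le3r_j$ on its support. Put
\[
\Phi_j=\id+\chi_j\cdot(\rho_j-\id),\qquad\sigma_{j+1}=\sigma_j\circ\Phi_j.
\]
We check that $\sigma_{j+1}$ is slow at $s_0$. If $\delta_j(s_0)\le\frac32r_j$, then $\chi_j=1$ within $1/\Lambda_j$ of $s_0$, and the lemma applies. Otherwise $|\Phi_j-\id|\le1/(4\Lambda_j)$ gives $\delta_{j+1}(s_0)\ge\frac9{10}\delta_j(s_0)>r_j$. Moreover, $\Phi_j$ maps the $1/\Lambda_{j+1}$-ball about $s_0$ into the $1/\Lambda_j$-ball about $\Phi_j(s_0)$. Slowness of $\sigma_j$ at $\Phi_j(s_0)$ then gives the claim.

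\emph{Growth.} The chain rule gives $[u\circ v]_q\le C_q[u]_q[v]_q$. Hence $[\sigma_j]_q\le C_q^{j+1}\Pi_j$, where $\Pi_j=\Lambda_0\cdots\Lambda_j$ and $C_q$ does not depend on the $d_j$. Let $d_j\to\infty$ so slowly that $C_{d_j}$ and $C(d_j)$ are at most $e^j$ for large $j$. Then
\[
\log\Pi_{j+1}\le(E+1)\log\Pi_j+O(j^2)+\frac E{d_j}\log\frac1{r_{j+1}}.
\]
Since $\log(1/r_j)$ grows by the larger factor $E+2$, it follows that $\Pi_{j+1}=r_j^{-o(1)}$ as $j\to\infty$. So for each fixed order, the derivatives of $\sigma_j$, of $\Phi_j$ and of $\Phi_0\circ\dots\circ\Phi_j$ are $r_j^{-o(1)}$. By slowness and \eqref{eq:LK}, uniformly in $s$,
\begin{equation}\label{eq:small}
|\partial^k\sigma_j(s)|\le r_j^{-o(1)}\max(\delta_j(s),r_j)\qquad(k\ge1).
\end{equation}

\emph{The homotopy.} For $\lambda\in[1-2^{-j},1-2^{-j-1}]$, with affine coordinate $\mu\in[0,1]$, put
\[
\Phi(\lambda,s)=\Phi_0\circ\dots\circ\Phi_{j-1}\big(s+\beta(\mu)(\Phi_j(s)-s)\big),\qquad H=\sigma\circ\Phi.
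\]
The total displacement is at most $\sum_j1/(4\Lambda_j)\le\epsilon_0$. In the $j$-th stage $H-\sigma_j$ vanishes off the support of $\chi_j$. On this support, slowness and \eqref{eq:small} bound its $C^k$-norm by $2^{(j+1)k}r_j^{1-o(1)}$. These bounds are summable, so $H$ extends smoothly to $\lambda=1$. This proves (i).

Call the first index $i$ with $\delta_i(s)>3r_i$ the \emph{exit time} of $s$. For $j\ge i$ the map $\Phi_j$ is the identity near $s$. If $i\ge1$, then $\delta_i(s)\le4r_{i-1}$, so every factor $r_i^{-o(1)}$ is at most $C_\epsilon\delta_i(s)^{-\epsilon}$. Thus \eqref{eq:small} gives the flatness estimate for $H(1,\cdot)=\sigma_i$ at $s$. For $i=0$ this estimate is trivial. If $s$ never exits, \eqref{eq:small} shows that all derivatives of $H(1,\cdot)$ vanish at $s$. This proves (ii).

For (iii), let $\lambda$ lie in the $j$-th stage, and let $i$ be the smaller of $j$ and the exit time of $s$. The derivatives of $\Phi$ at $(\lambda,s)$ are $r_i^{-o(1)}$, and $\dist(H(\lambda,s),S)\le4r_{i-1}$ if $i\ge1$. So they are at most $C_\epsilon\dist(H,S)^{-\epsilon}$. The chain rule transfers flatness from $\sigma$ to $H$, and the estimates extend to $\lambda=1$ by continuity.
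\end{proof}

\begin{proposition}\label{prop:rep}
Let $S\subset M$ be 3-sparse and let $U\subset M$ be open.
\begin{enumerate}
\item[(a)] Every path or bigon in $U$ is thinly homotopic in $U$ to an $S$-flat one.
\item[(b)] If two $S$-flat paths or bigons are thinly homotopic in $U$, then they are joined by an $S$-flat thin homotopy in $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma$ be an $m$-cube with $m\le3$. Extend it to a neighbourhood of the cube, constantly in the normal directions, and cut it off further away in $\R^D$. Apply Theorem \ref{th:flat} with $\epsilon_0$ smaller than this neighbourhood and than the sitting instants. Put
\[
G(\lambda,s)=H(\beta(\lambda),\beta(s_1),\dots,\beta(s_m)).
\]
This is an $(m+1)$-cube with values in the image of $\sigma$. Let $Q$ be a face of $[0,1]^m$ of any dimension, or the whole cube. Where $\beta(\lambda)<1$, the restriction of $G$ to $[0,1]\times Q$ factors through $\sigma|_Q$. By continuity its rank is everywhere at most the maximal rank of $\sigma|_Q$. Also, $G(0,\cdot)$ is joined to $\sigma$ by a linear reparametrization, which is $S$-flat on every face where $\sigma$ is.

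If $\sigma$ is a path or a bigon, this proves (a). Now let $\sigma$ be a thin homotopy with $S$-flat ends. Then $G(1,\cdot)$ is an $S$-flat thin homotopy. By Theorem \ref{th:flat} (iii), the restrictions of $G$ to the two end faces are $S$-flat thin homotopies too. They join the ends of $G(1,\cdot)$ to those of $G(0,\cdot)$. Concatenation proves (b).
\end{proof}

\section{Construction of Conical Homeomorphisms}\label{sec:conical}

\subsection{Smoothing with Uniform Bounds}

Two smooth structures on a manifold $X$ are \emph{concordant rel} a closed set $C$ if they are the ends of a smooth structure on $X\times[0,1]$ that is a product near $C\times[0,1]$. We write $\Sigma_X$ for the given structure of a smooth manifold. We use three classical results; in the last two, $X$ has no boundary and dimension at least five.

\begin{enumerate}
\item[(EK)] \cite[Theorem 5.1]{EK}. Let $U\subset\R^n$ be open and $C\subset U$ compact. Let $Q$ be closed and $Q'$ a neighbourhood of $Q$. Let $w:U\to\R^n$ be an embedding that is close enough to the inclusion and is the identity on $Q'\cap U$. Then $w$ agrees on $C$ with a homeomorphism of $\R^n$ that depends continuously on $w$. This homeomorphism is isotopic to the identity through homeomorphisms that are the identity near $Q$ and outside a compact subset of $U$.
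\item[(KS1)] \cite[Essay I, Theorem 4.1]{KS}. Let $\Sigma$ be concordant to $\Sigma_X$ rel $C$, and let $V$ be a neighbourhood of a closed set $C'$. Then there is an isotopy from the identity to a homeomorphism $\zeta$, fixed near $C$ and outside $V$, such that $\zeta^*\Sigma$ is concordant to $\Sigma_X$ rel $C\cup C'$.
\item[(KS2)] \cite[Essays IV, V]{KS}. Let $(X,C)$ be a polyhedral pair. The concordance classes rel $C$ of structures that agree with a given one near $C$ correspond to the homotopy classes rel $C$ of maps $X\to\mathrm{Top}/\mathrm O$ that send $C$ to the base point. The groups $\pi_j(\mathrm{Top}/\mathrm O)$ are finite, and trivial for $j\le2$.
\end{enumerate}

A Riemannian manifold has \emph{bounded geometry} if its injectivity radius is positive and all covariant derivatives of its curvature are bounded.

\begin{proposition}\label{prop:smoothing}
Let $h:X\to Y$ be a bi-Lipschitz homeomorphism between manifolds of bounded geometry of dimension $n\ge5$. Suppose $h^*\Sigma_Y$ is concordant to $\Sigma_X$. Then $h$ is a uniform limit of diffeomorphisms $f$ such that, for every $k$, the $k$-th derivatives of $f$ and $f^{-1}$ are bounded in normal charts.
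\end{proposition}

\begin{proof}
Choose a maximal $\varrho$-separated set in $X$, with $\varrho$ small. Let $\phi_a:B_{10}\to X$ be the normal charts about its points, scaled by $\varrho$. Colour the charts with $c$ colours so that charts of one colour are disjoint; $c$ is bounded independently of $\varrho$. Put $t_i=2-i/c$. Let $A_i(t)$ be the union of the balls $\phi_a(\bar B_t)$ of colours at most $i$, so that $A_c(t_c)=X$. Starting from $h_0=h$, we construct homeomorphisms $h_i$ such that:
\begin{enumerate}
\item[(1)] $h_i$ and $h_i^{-1}$ are uniformly continuous.
\item[(2)] $h_i$ is smooth near $A_i(t_i)$. On this set its derivatives of each order, and the inverse of its differential, are bounded.
\item[(3)] $h_i^*\Sigma_Y$ is concordant to $\Sigma_X$ rel $A_i(t_i)$.
\end{enumerate}
We obtain $h_{i+1}$ by precomposing $h_i$ with a homeomorphism supported in the charts of colour $i+1$. Hence all $h_i$ are within $O(\varrho)$ of $h$, and $f=h_c$ proves the proposition.

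Let $a$ run through colour $i+1$, and let $u_a:B_{10}\to\R^n$ represent $h_i$ in normal charts. Choose unions $Q_a\subset\operatorname{int}Q_a^+$ of closed cubes of one fine grid, with two properties. The interior of $Q_a$ contains $\phi_a^{-1}(A_i(t_{i+1}))\cap\bar B_9$, and a neighbourhood of $Q_a^+$ of uniform size lies in $\phi_a^{-1}(A_i(t_i))$. Only finitely many pairs $(Q,Q^+)$ occur. Put $C=A_i(t_{i+1})\cup\bigcup_a\phi_a(Q_a)$.

\emph{Reduction to finitely many models.} For a fixed pair $(Q,Q^+)$, the $u_a$ form a precompact family of embeddings by (1). By (2) this family is precompact in $C^\infty$ near $Q^+$. Choose a fine finite net of \emph{models} $u$ in it. For the model $u$ near $u_a$, the embedding $w=u_a^{-1}u$ of $B_9$ is close to the identity. On $Q^+$ it is $C^1$-close to the identity, with bounded higher derivatives.

Let $\chi$ be a cutoff function supported in $Q^+\cap B_9$ that equals $1$ near $Q\cap\bar B_{8.5}$. Then $\theta'=\id+\chi\cdot(w-\id)$ is a diffeomorphism. By (EK), $\theta'^{-1}w$ agrees on $\bar B_8$ with a homeomorphism $\theta''$ that is supported in $B_{8.5}$ and is the identity near $Q$. We replace $u_a$ by $u_a\theta'\theta''$, which equals $u$ on $\bar B_8$.

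Property (1) persists by the continuity in (EK), and (2) persists on $A_i(t_{i+1})$. Property (3) persists rel $C$. Indeed, $\theta'\theta''$ is isotopic to the identity by an isotopy that is smooth near $Q$ and keeps $Q$ inside $Q^+$.

\emph{Reduction to finitely many solutions.} A \emph{solution} for the model $(u,Q)$ is a homeomorphism $\zeta$ of $B_8$ that is the identity near $Q$ and outside $B_3$, such that $u\zeta$ is a local diffeomorphism near $\bar B_2$. Call two solutions equivalent if the smooth structures pulled back by $u\zeta$ are concordant rel $\bar B_2\cup Q\cup(B_8\setminus B_4)$. By (KS2) there are only finitely many classes. Choose a representative of each.

Apply (KS1) with $C'=\bigcup_a\phi_a(\bar B_2)$ and $V=\bigcup_a\phi_a(B_3)$. It gives a solution $\zeta_a$ in every chart, and together they achieve (3) rel $C\cup C'$. Replace each $\zeta_a$ by the representative of its class. The concordances in the different charts glue, so (3) still holds rel $C\cup C'$, which contains $A_{i+1}(t_{i+1})$. Now only finitely many local maps occur, so (1) and (2) hold as well.
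\end{proof}

\subsection{Conical Approximation}

\begin{proposition}\label{prop:conical}
If $n=\dim M\ge5$, every homeomorphism $h:M\to N$ is a uniform limit of conical homeomorphisms $F:(M,S)\to(N,S')$ with $S$ and $S'$ 3-sparse.
\end{proposition}

\begin{proof}
In dimensions other than four, homeomorphisms of closed smooth manifolds can be approximated by bi-Lipschitz ones \cite{Sul,TV}. So we assume that $h$ is bi-Lipschitz. Let $K$ be the $(n-3)$-skeleton of a smooth triangulation of $M$. Put $K'=h(K)$, $X=M\setminus K$ and $Y=N\setminus K'$. The manifold $X$ deformation retracts to the dual 2-skeleton. By (KS2), $h^*\Sigma_Y$ is concordant to $\Sigma_X$.

Divide the metrics of $X$ and $Y$ by the squares of Whitney's regularized distances to $K$ and $K'$. The new metrics have bounded geometry, and $h$ is bi-Lipschitz for them. Let $f:X\to Y$ be given by Proposition \ref{prop:smoothing}. In the original metrics, with $\epsilon$ as small as we like,
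\[
|f(x)-h(x)|\le\epsilon\dist(x,K),\qquad|\partial^kf(x)|\le C_k\dist(x,K)^{1-k}.
\]
The corresponding bounds hold for $f^{-1}$. Extended by $h$ on $K$, the map $f$ is a homeomorphism. It is Lipschitz, as one sees by cutting a geodesic at its first and last points in $K$, and so is its inverse. Thus $f:(M,K)\to(N,K')$ is conical.

Both $K$ and its bi-Lipschitz image $K'$ satisfy the hypothesis of Proposition \ref{prop:rough}. Let $g$ and $g'$ be the resulting homeomorphisms. We take $F=g'fg^{-1}$, $S=g(K)$ and $S'=g'(K')$.
\end{proof}

\section{Reconstruction from Thin Loops}\label{sec:recon}

In this section we concatenate paths from left to right. We write $\Pi(M)$ for the set of thin homotopy classes of paths that start at the base point.

\subsection{The Covering Tree}

By \cite{BP}, the reduced rectifiable paths from the base point form a complete $\R$-tree $\widetilde M$. The group of reduced loops acts freely by isometries, and its orbits are the fibres of the endpoint map $e:\widetilde M\to M$. Rectifiable paths lift uniquely and with the same length. Loops with closed lifts are the tree-like loops of \cite{HL}.

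Thinly null-homotopic loops are tree-like \cite{Tla}, and Lemma \ref{lem:tree} gives the converse. Hence $\Pi(M)$ is a subset of $\widetilde M$, and $\pi_1^1(M)$ acts freely on $\widetilde M$.

We recall some facts about free isometric actions on $\R$-trees \cite[Chapter 3]{Chi}. An element $g\ne1$ translates an axis $A_g$ by a length $\tau(g)>0$, and $d(z,gz)=\tau(g)+2d(z,A_g)$. Every path from $z$ to $gz$ covers a fundamental segment of $A_g$. Two elements $g,h\neq1$ commute if and only if their axes agree; otherwise the axes overlap in a length $\ell\le\tau(g)+\tau(h)$. If the axes are disjoint, then $\tau(gh)=\tau(g)+\tau(h)+2d(A_g,A_h)$. If $\ell<\min(\tau(g),\tau(h))$, then $\tau(gh)\ge\tau(g)+\tau(h)-2\ell$. We put $\tau(1)=0$.

\begin{lemma}\label{lem:axes}
Suppose $g$ and $h$ do not commute.
\begin{enumerate}
\item[(a)] The set of points moved by at most $\eta$ by both $g$ and $h$ has diameter at most $3\eta$.
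\item[(b)] $\tau(g^mh^m)\ge(m-8)\max(\tau(g),\tau(h))$ for all $m\ge9$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Such points lie within $\eta/2$ of both axes. If there is one, then $\ell\le2\eta$.

(b) By symmetry assume $\tau=\tau(g)\ge\tau(h)$, so that $\ell\le2\tau$. If $\ell<m\tau(h)$, the formulas above give the claim. Otherwise $m\tau(h)\le2\tau$. Take $z\in A_g\cap A_h$ and put $w=g^mh^m$. The segments $[w^iz,w^ig^mz]$ have length $m\tau$, and each ends within $2\tau$ of the start of the next. Consecutive segments overlap in length at most $2\tau$, because $A_g$ and $h^mA_g$ are distinct axes of elements of translation length $\tau$. So the geodesic from $z$ to $w^kz$ contains all but $8\tau$ of each of $k$ segments.
\end{proof}

Let $p\in\Pi(M)$ end at $x$. For a loop $c$ at $x$ we write $g_c=pcp^{-1}$. If $g_c\ne1$, then $e(A_{g_c})$ has positive diameter and lies in the image of $c$. Consequently:
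\begin{equation}\label{eq:noncomm}
\text{$g_c\ne1$ commutes with no $g_{c'}\ne1$ for which $c'$ has small enough diameter.}
\end{equation}
Embedded loops are non-trivial. As $\dim M\ge2$, there are thus non-commuting pairs $g_c,g_{c'}$ with $c$ and $c'$ arbitrarily $C^\infty$-close to the constant loop $x$.

\subsection{The Underlying Homeomorphism}

Let $\varphi:\pi_1^1(M)\to\pi_1^1(N)$ be an isomorphism of abstract groups.

\begin{lemma}\label{lem:higman}
For fixed $p$, we have $\tau(\varphi(g_c))\to0$ as $c\to x$ in $C^\infty$.
\end{lemma}

\begin{proof}
Otherwise there are $t>0$ and loops $c_k$ with $\tau(\varphi(g_{c_k}))\ge t$ that tend to $x$ as fast as we like. Define loops $b_k$ by
\[
b_k=c_k^{\,k+8}\,b_{k+1}^{\,k+8},
\]
giving the $2(k+8)$ factors equal time. If the $c_k$ converge fast enough, the finite truncations of this recursion converge in $C^\infty$, and define smooth loops that are flat at their ends. By \eqref{eq:noncomm} we can also arrange that $g_{b_{k+1}}$ is trivial or does not commute with $g_{c_k}$. Put $\tau_k=\tau(\varphi(g_{b_k}))$. Lemma \ref{lem:axes} (b) gives $\tau_k\ge k\max(t,\tau_{k+1})$. Hence $\tau_1\ge\tau_k\ge kt$ for all $k$, which is absurd.
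\end{proof}

\begin{proposition}\label{prop:homeo}
There is a homeomorphism $f:M\to N$ with the following property. For every loop $c$ with $g_c\ne1$, the axis of $\varphi(g_c)$ projects into the image of $f\circ c$.
\end{proposition}

\begin{proof}
We first show that there is a unique point $\tilde f(p)\in\widetilde N$ whose displacement by $\varphi(g_c)$ tends to $0$ as $c\to x$.

Let $\epsilon>0$. For all small enough $c$ and $c'$, the images under $\varphi$ of $g_c$, $g_{c'}$ and $g_cg_{c'}$ have translation length at most $\epsilon$. So the subtrees
\[
Z_c=\{z:d(z,\varphi(g_c)z)\le2\epsilon\}
\]
meet pairwise, and therefore any three of them meet. Choose a non-commuting small pair $c,c'$ and a point $z_\epsilon\in Z_c\cap Z_{c'}$. By Lemma \ref{lem:axes} (a), each $Z_{c''}$ with $c''$ small comes within $6\epsilon$ of $z_\epsilon$. Hence $\varphi(g_{c''})$ moves $z_\epsilon$ by at most $14\epsilon$. By the same lemma the points $z_\epsilon$ are Cauchy as $\epsilon\to0$, and their limit is the unique point required.

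Uniqueness gives $\tilde f(gp)=\varphi(g)\tilde f(p)$. So $f(x)=e(\tilde f(p))$ is well defined. Now let $q$ be a $C^\infty$-small path starting at $x$. Conjugation by $q$ turns very small loops at its endpoint into small loops at $x$. A non-commuting pair of these nearly fixes both $\tilde f(pq)$ and $\tilde f(p)$. Lemma \ref{lem:axes} (a) shows that $\tilde f(pq)\to\tilde f(p)$ as $q\to x$.

Taking short geodesics for $q$, we see that $f$ is continuous. Taking short subpaths of a smooth path $\gamma$, we see that $t\mapsto\tilde f(p\,\gamma|_{[0,t]})$ is a continuous lift of $f\circ\gamma$. For $\gamma=c$ this lift runs from $\tilde f(p)$ to $\varphi(g_c)\tilde f(p)$. It therefore covers a fundamental segment of the axis, which is the stated property.

The inverse of $\varphi$ yields maps $\tilde f':\Pi(N)\to\widetilde M$ and $f':N\to M$. Let $c$ be small with $g=g_c\ne1$. Lift a smooth loop representing $\varphi(g)$ to $\widetilde N$. The image of the lift lies in $\Pi(N)$, and contains a fundamental segment $[z,\varphi(g)z]$ of the axis. The map $\tilde f'$ is continuous on this image, because it is continuous along the lift, and the lift is a quotient map onto its image. So $\tilde f'$ sends the segment to a path from $\tilde f'(z)$ to $g\tilde f'(z)$, and this path meets $A_g$.

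Projecting, we find a point of the image of $c$ in the set $f'(f(\operatorname{im}c))$. Letting $c\to x$ gives $f'(f(x))=x$. By symmetry $f$ is a homeomorphism.
\end{proof}

\subsection{Smooth Isomorphisms}

The plots of $\pi_1^1(M)$ are the maps that lift locally to smooth families of loops \cite{CP1,SW1}.

\begin{proposition}\label{prop:diffeo}
If $\varphi$ and $\varphi^{-1}$ are smooth, then $f$ is a diffeomorphism.
\end{proposition}

\begin{proof}
Every smooth homomorphism $\pi_1^1(M)\to\R$ is given by integrating a 1-form, which is unique up to exact forms \cite{Bar,CP1,SW1}. So a 1-form $\omega$ on $N$ determines a 1-form $\omega^\varphi$ on $M$ with $\int_{\varphi(g)}\omega=\int_g\omega^\varphi$. Up to exact forms, $\omega\mapsto\omega^\varphi$ is a linear bijection. If $\omega$ vanishes near $f(x)$, then $d\omega^\varphi$ vanishes near $x$, by Proposition \ref{prop:homeo}.

We claim that for smooth functions $k,l$ on $N$,
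\begin{equation}\label{eq:mult}
d\big(\tfrac12k^2\,dl\big)^\varphi=(k\circ f)\cdot d(k\,dl)^\varphi.
\end{equation}
In a chart of $M$, take a segment $J$ in a coordinate direction $\partial_1$, and a second coordinate direction $\partial_2$. For a subsegment $I\subset J$, the boundaries of the rectangles $I\times[0,u]$, joined to the base point, form a plot. Its image under $\varphi$ lifts near $u=0$ to a smooth family of loops $c(u,t)$. Differentiation at $u=0$ gives, for all $\omega$,
\[
\int_Id\omega^\varphi(\partial_1,\partial_2)=\nu_I(d\omega),\qquad\text{where }\nu_I(\eta)=\int_0^1\eta(\partial_uc,\partial_tc)\big|_{u=0}\,dt.
\]
The 2-current $\nu_I$ has finite mass, is carried by a smooth curve, and has no atoms. If a 2-current of finite mass has no boundary in an open set and its support has $\mathcal H^2$-measure zero, then it vanishes in that set \cite[4.1.20]{Fed}. It follows that $\nu_I$ is supported in $f(I)$, and that it is additive under subdivision of $I$. Hence $\nu_I$ is the restriction of $\nu_J$ to $f(I)$.

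Thus $f|_J$ identifies the measure $d\omega^\varphi(\partial_1,\partial_2)\,dt$ with the measure $\langle\nu_J,d\omega\rangle$. Since $d(\frac12k^2dl)=k\,d(k\,dl)$, this proves \eqref{eq:mult}.

Given $x\in M$, there is an $\omega$ with $d\omega^\varphi\neq0$ at $x$. Every 1-form is a finite sum of forms $k\,dl$, so we may take $\omega=k\,dl$. For any smooth $k'$ and small $\epsilon\ne0$, the form $(k+\epsilon k')\,dl$ has the same property. By \eqref{eq:mult}, both $k\circ f$ and $(k+\epsilon k')\circ f$ are smooth near $x$. Hence so is $k'\circ f$. Therefore $f$ is smooth, and by symmetry so is $f^{-1}$.
\end{proof}

\section{Topological and Smooth Classification}\label{sec:main}

\subsection{The Abstract Path 2-Groupoid}

\begin{proposition}\label{prop:iso}
If $\dim M\ne4$, every homeomorphism $M\to N$ is a uniform limit of homeomorphisms $F$ with the following property. For all open $U\subset M$ there are isomorphisms of strict 2-groupoids $\PP_2(U)\to\PP_2(F(U))$, given by $F$ on objects and compatible with inclusions.
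\end{proposition}

\begin{proof}
In dimensions two and three we can take diffeomorphisms \cite{Mun}. In dimensions at least five take $F$ from Proposition \ref{prop:conical}. We represent a 1-morphism or 2-morphism by an $S$-flat cube $\sigma$, and send it to the class of $F\circ\sigma$. By Lemma \ref{lem:act} and Proposition \ref{prop:rep} this is well defined, and $F^{-1}$ provides the inverse. It respects sources, targets and identities. It also respects compositions: concatenations of $S$-flat cubes are $S$-flat, and the thin homotopies that have to be inserted can be chosen $S$-flat.
\end{proof}

\begin{theorem}\label{th:top}
Let $M$ and $N$ be closed connected smooth manifolds of dimension at least two, with $\dim M\ne4$. The following are equivalent:
\begin{enumerate}
\item[(i)] $M$ and $N$ are homeomorphic.
\item[(ii)] The strict 2-groupoids $\PP_2(M)$ and $\PP_2(N)$ are isomorphic.
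\item[(iii)] The groupoids $\PP_1(M)$ and $\PP_1(N)$ are isomorphic.
\item[(iv)] The groups $\pi_1^1(M)$ and $\pi_1^1(N)$ are isomorphic.
\end{enumerate}
The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(i) also hold in dimension four.
\end{theorem}

\begin{proof}
Proposition \ref{prop:iso} gives (i)$\Rightarrow$(ii), and Proposition \ref{prop:homeo} gives (iv)$\Rightarrow$(i). The other two implications follow by restriction.
\end{proof}

\begin{corollary}
If $M$ and $N$ are homeomorphic and not of dimension four, then for every structure 2-groupoid $i:\mathrm{Gr}\to T$,
\[
\mathrm{Funct}_i(\PP_2(M),T)\cong\mathrm{Funct}_i(\PP_2(N),T)\quad\text{and}\quad\mathfrak{Des}^2(i)_M\cong\mathfrak{Des}^2(i)_N.
\]
\end{corollary}

\begin{proof}
A local trivialization over a surjective submersion restricts, along local sections, to one over an open cover. So the isomorphisms of Proposition \ref{prop:iso} preserve local trivializability. The second equivalence follows from \eqref{eq:SW}.
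\end{proof}

\subsection{The Role of the Diffeology}

\begin{theorem}\label{th:smooth}
Two closed connected smooth manifolds of dimension at least two are diffeomorphic if and only if their thin fundamental groups are isomorphic as diffeological groups.
\end{theorem}

\begin{proof}
A diffeomorphism induces a smooth isomorphism with smooth inverse. The converse is Proposition \ref{prop:diffeo}.
\end{proof}

\appendix

\section{Contraction of Tree-Like Loops}

\begin{applemma}\label{lem:tree}
A smooth loop $\gamma$ whose lift $\tilde\gamma$ to $\widetilde M$ is closed is thinly null-homotopic.
\end{applemma}

\begin{proof}
We may assume that $\gamma$ is not constant. Call a family of positive numbers \emph{rapid} if the number of its members exceeding $\delta$ is $\delta^{-o(1)}$ as $\delta\to0$. For an interval $J$, let $\ell(J)$ be the length of $\gamma|_J$, and let $\gamma_J$ be this path rescaled to $[0,1]$. By \eqref{eq:LK},
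\begin{equation}\label{eq:resc}
\|\gamma_J'\|_{C^k}\le C_{k,\epsilon}\,\ell(J)^{1-\epsilon}.
\end{equation}

\emph{Pieces.} In each component of $\{\gamma'\ne0\}$, start at a time where the speed is a power of two. Going forwards and backwards, cut whenever the speed reaches a different power of two. On each of the resulting \emph{pieces} the speed varies by a factor of at most four. On time intervals of length $c_d2^{-j/d}$, the velocity is within $2^{-j}/100$ of a polynomial of degree less than $d$. So for every $d$, the speed passes between $2^{-j}$ and $2^{-j\pm1}$ at most $C_d2^{j/d}$ times. Hence the lengths of the pieces are rapid. Each piece lifts to an arc of the compact tree $T=\tilde\gamma([0,1])$.

\emph{Edges.} Let $V\subset T$ be the smallest closed set that contains the branch points and the images of all times not interior to a piece. There are $\nu=\delta^{-o(1)}$ pieces of length at least $\delta^2$. The remaining time maps into $\nu+1$ balls of radius $C\delta$. A branch point outside these balls is an endpoint of the intersection of two of the $\nu$ arcs. So $V$ can be covered by $\delta^{-o(1)}$ balls of radius $\delta$; in particular it has length zero.

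The components of $T\setminus V$ are open arcs, which we call \emph{edges}. Cutting the pieces at $\tilde\gamma^{-1}(V)$ gives intervals $I_1,I_2,\dots$, each of which traverses one edge. By the covering bound their lengths $\ell_1\ge\ell_2\ge\dots$ are again rapid. Outside these intervals $\gamma'=0$ almost everywhere.

\emph{Normal form.} Let $\beta_1$ be a smooth increasing homeomorphism of $[0,1]$, flat at both ends, with $\beta_1(1-t)=1-\beta_1(t)$. For an edge $E$ let $\psi_E:[0,1]\to M$ be the constant speed parametrization of its projection. If $I_b$ traverses $E$, choose $u_b:[0,1]\to I_b$ so that $\gamma\circ u_b$ is $\psi_E\circ\beta_1\circ\beta_1$ or its reverse. The speed on $I_b$ varies by a factor of at most four. By \eqref{eq:resc}, the derivatives of $\psi_E$ are therefore $\ell_b^{1-o(1)}$, and those of the rescaled $u_b$ are $\ell_b^{-o(1)}$.

Arrange intervals of lengths proportional to $b^{-2}$ in $[0,1]$, in the order of the $I_b$, and let $I_b^*$ be their middle thirds. Define $\alpha_b:[0,1]\to[0,1]$ as follows. On $I_i^*$, for $i\le b$, it is the rescaled $u_i$. Each gap between these intervals is mapped by a rescaled $\beta_1$ onto the corresponding gap between $I_1,\dots,I_b$. Then $\alpha_0=\beta_1$.

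The maps $\alpha_b$ and $\alpha_{b+1}$ differ on only one gap. There they take values in an interval $J$ with $\ell(J)\le\sum_{i>b}\ell_i\le C\ell_{b+1}^{1/2}$. By \eqref{eq:resc}, linear interpolation gives a thin homotopy from $\gamma\circ\alpha_b$ to $\gamma\circ\alpha_{b+1}$ that differs from the constant homotopy by $O(b^{2k}\ell_{b+1}^{1/5})$ in $C^k$. This decays faster than every power of $b$. So these homotopies concatenate smoothly over time intervals of lengths proportional to $b^{-2}$. We obtain a thin homotopy from $\gamma$ to $\gamma^*=\lim\gamma\circ\alpha_b$.

\emph{Contraction.} Give an edge $E$ of length $\ell$ the new length $\lambda_E=\ell^{\theta(\ell)}$. Here $\theta(\ell)\to0$ so slowly that the new lengths of the $I_b$ are non-increasing and still rapid. Parametrize $E$ over an interval of length $\lambda_E$ by the rescaled $\psi_E\circ\beta_1$. Attach a segment of length one at the base point, map it constantly to $M$, and measure \emph{height} from its free end.

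Parametrized by height, the geodesics from the free end project to smooth curves with uniform bounds on all derivatives, because $\ell^{1-o(1)}\lambda_E^{-k}\to0$. The height $h(t)\ge1$ of the lift of $\gamma^*(t)$ is smooth too, since on $I_b^*$ it is a rescaled copy of $\pm\lambda_E\beta_1$ up to a constant.

Let $H(s,t)\in M$ be the projection of the point of height $s\,h(t)$ on the geodesic to the lift of $\gamma^*(t)$. Near a point with $s<1$ we have $H=\Psi(s\,h(t))$ for one fixed projected geodesic $\Psi$. Thus $H$ has rank at most one, and its derivatives of each order are bounded on $[0,1)\times[0,1]$. Hence $H$ is smooth on the closed square. After precomposition with $\beta$ it is a thin homotopy from the constant loop to $\gamma^*$.
\end{proof}

\end{document}
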